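\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\co}{\operatorname{co}}
\newcommand{\e}{\mathrm{e}}

\begin{document}

\title{A short proof of the length bound for self expanding paths in $\mathbb{R}^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{small}
\noindent{\bf Abstract.} Longinetti, Manselli and Venturi proved that a bounded self expanding path in $\rn$ is a Lipschitz function of the mean width of its initial parts, with a constant depending only on $n$. A short, self-contained proof is given. When the path moves from $x$ to $y$, the support function of its initial part increases by at least $|y-x|/2$ on a whole unit cube near the origin. The cube is written down explicitly, and one integration gives the estimate.

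\medskip

\noindent{\bf R\'esum\'e.} On donne une preuve courte du th\'eor\`eme de Longinetti, Manselli et Venturi sur les chemins auto-dilatants. Entre deux points $x$ et $y$ du chemin, la fonction d'appui de la partie parcourue augmente d'au moins $|y-x|/2$ sur un cube unit\'e explicite; il suffit alors d'int\'egrer.
\end{small}

\medskip

\noindent 2020 \emph{Mathematics Subject Classification. Primary} 52A20; \emph{Secondary} 52A38.

\noindent\emph{Key words and phrases.} Self expanding paths, self-contracted curves, mean width.

\section{Introduction}

Suppose that a steepest descent curve $\ga$ of a quasi convex function is ordered by increasing values of the function. Then it never gets closer to a point it has already visited:
\begin{equation}\label{sep}
|x_2-x_1|\leq |x_3-x_1| \qquad \text{whenever } x_1\prec x_2\prec x_3 \text{ in } \ga .
\end{equation}
Manselli and Pucci \cite{MP} bounded the length of a rectifiable curve with this property by a multiple of the mean width of its convex hull. Rectifiability need not be assumed. This was shown in the plane by Daniilidis, Ley and Sabourau \cite{DLS}, and in $\rn$ by Daniilidis, David, Durand-Cartagena and Lemenant \cite{DDDL} and, independently, by Longinetti, Manselli and Venturi \cite{LMV}. Other norms are treated in \cite{ST}.

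The main theorem of \cite{LMV} (theorem 4.10 there) says that the path, parameterized by the mean width of its initial parts, is Lipschitz continuous with a constant depending only on $n$. Here that theorem is proved again, together with the existence of the parametrization (theorem \ref{main}).

The proof in \cite{LMV} computes the first variation of the mean width of cap bodies, cuts the path according to the dimension of its affine hull, and obtains a local Lipschitz bound depending on an inscribed ball. The uniform constant is then taken from \cite{MP}. In \cite{DDDL} a finite increment of the mean width is estimated directly. The simplest form of that argument known to me is Ohta's \cite[\S 2]{Ohta}. The chords at a point are normalized, and a maximal separated family of them is chosen and counted by a packing argument. This yields a ``hemisphere lemma'', which provides one direction making a uniformly acute angle with all the chords. That direction is then perturbed, the error is compared with the length of each chord, and the result is integrated over a small spherical cap. Variants that sum over a finite set of directions are in \cite{DDD} and \cite[Appendix C.12]{RL}.

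The proof below needs neither the hemisphere lemma nor the perturbation. The dual cone of the chords contains a unit segment parallel to each coordinate axis, so it contains the sum of these segments, which is a unit cube. Translating the cube by the direction of $y-x$ gives a set of volume one on which the support function gains $|y-x|/2$. Nothing has to be counted or covered, no small parameter is chosen, and paths of lower dimension need no separate treatment.

Several ingredients are borrowed. The use of the mean width and the remark that the chords form acute angles come from \cite{MP}. The use of finite increments and of the hyperplane bisecting $[x,y]$ comes from \cite{DDDL}. Lemma \ref{cube}(i) is a case of Moreau's decomposition \cite{Mor}, which is applied in \cite{HPS} to estimate the Gaussian measure of a cone containing its dual. The contribution of this note is the argument with the translated cube, which I have not seen elsewhere.

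Notation is fixed in \S 2, the cube is constructed in \S 3 and the theorem is proved in \S 4. The appendix concerns only the size of the constant and is not used in the proof.

\section{Preliminaries and definitions}

Let $B_R$ be the closed ball of $\rn$ with center $0$ and radius $R$, let $e_1,\dots,e_n$ be the standard basis, and let $\om_n=\sigma(S^{n-1})$ be the area of the unit sphere. A nonempty bounded set $K$ and its convex hull $\co(K)$ have the same \emph{support function} and the same \emph{mean width}:
$$
H_K(\theta)=\sup_{z\in K}\langle \theta,z\rangle \quad (\theta\in\rn),
\qquad
w(K)=\frac{2}{\om_n}\int_{S^{n-1}}H_K\,d\sigma .
$$
Since $H_K$ is positively homogeneous of degree one, polar coordinates give
\begin{equation}\label{polar}
\int_{B_{n+1}}H_K(\theta)\,d\theta=\frac{c_n}{2}\,w(K),
\qquad \text{where } c_n:=(n+1)^n\om_n .
\end{equation}
The \emph{dual cone} of a set $V\subset\rn$ is
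$$
V^*=\{\theta\in\rn:\ \langle\theta,v\rangle\geq 0 \text{ for all } v\in V\}.
$$
It is a closed convex cone; in particular, it is closed under addition.

\section{A cube in the dual cone}

\begin{lemma}\label{cube}
Let $V\subset\rn$ satisfy $\langle v,v'\rangle\geq 0$ for all $v,v'\in V$. Then
\begin{enumerate}
\item[(i)] every $p\in\rn$ can be written as $p=a-b$, with $a,b\in V^*$ and $|a|^2+|b|^2=|p|^2$;
\item[(ii)] $V^*\cap B_n$ contains a translate $Q$ of the cube $[0,1]^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $a$ be the point of $V^*$ nearest to $p$, and let $b=a-p$. By hypothesis $V\subset V^*$, so $a+tv\in V^*$ for $v\in V$ and $t\geq 0$. Hence $|b+tv|\geq|b|$ for all $t\geq0$, which forces $\langle b,v\rangle\geq 0$. Thus $b\in V^*$. In the same way $|b+ta|\geq |b|$ for all $t\geq -1$, so $\langle a,b\rangle=0$.

(ii) Write $e_i=a_i-b_i$ as in (i). Each segment $[b_i,a_i]=b_i+[0,e_i]$ lies in the convex set $V^*\cap B_1$. Therefore the cube
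$$
Q=[b_1,a_1]+\dots+[b_n,a_n]=(b_1+\dots+b_n)+[0,1]^n
$$
lies in $V^*\cap B_n$.
\end{proof}

\section{Self expanding paths}

\begin{definition}[\cite{LMV}]
A self expanding path is a nonempty closed connected set $\ga\subset\rn$ with a strict linear order $\prec$ satisfying \eqref{sep}.
\end{definition}

As in \cite{LMV}, paths are assumed to be bounded, and $\|\ga\|$ denotes the length. For $x\in\ga$ let
$$
\ga_x=\{z\in\ga: z\preceq x\},\qquad H_x=H_{\ga_x},\qquad W(x)=w(\co(\ga_x)).
$$

\begin{theorem}\label{main}
Let $\ga\subset\rn$ be a bounded self expanding path. Then
\begin{equation}\label{key}
|y-x|\leq c_n\,\big(W(y)-W(x)\big)\qquad\text{for all } x\prec y \text{ in }\ga .
\end{equation}
The map $W$ is an increasing bijection of $\ga$ onto $[0,w(\co(\ga))]$, and its inverse $w\mapsto x(w)$ is Lipschitz continuous. In particular $\ga$ is a rectifiable curve, and
\begin{equation}\label{bounds}
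\Big|\frac{dx}{dw}\Big|\leq c_n\quad\text{a.e.},
\qquad\qquad
\|\ga\|\leq c_n\,w(\co(\ga)).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step a): the estimate.} If $z\preceq z'\prec y$, then $|z'-z|\leq|y-z|$, so
\begin{equation}\label{angle}
2\langle y-z,\,y-z'\rangle=|y-z'|^2+|y-z|^2-|z'-z|^2\geq |y-z'|^2 .
\end{equation}
Fix $x\prec y$ and let $u=(y-x)/|y-x|$. By \eqref{angle}, lemma \ref{cube} applies to $V=\{y-z: z\in\ga_x\}$ and gives a unit cube $Q\subset V^*\cap B_n$. For $\theta\in u+V^*$ and $z\in\ga_x$, inequality \eqref{angle} with $z'=x$ gives
$$
\langle\theta,y-z\rangle\geq\langle u,y-z\rangle\geq\tfrac12|y-x| .
$$
Since $H_y(\theta)\geq\langle\theta,y\rangle$, it follows that
\begin{equation}\label{gain}
H_y-H_x\geq\tfrac12|y-x|\qquad\text{on } u+V^* .
\end{equation}
Moreover $H_y\geq H_x$ everywhere, and $u+Q$ is a subset of $B_{n+1}$ of volume one. By \eqref{polar},
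$$
\frac{c_n}{2}\big(W(y)-W(x)\big)=\int_{B_{n+1}}(H_y-H_x)\,d\theta
\geq\int_{u+Q}(H_y-H_x)\,d\theta\geq\frac12|y-x| .
$$
This is \eqref{key}.

\emph{Step b): the parametrization.} By \eqref{key}, $W$ is strictly increasing. If $x\prec z\preceq y$, then $|z-x|\leq|y-x|$. Hence $H_y\leq H_x+|y-x|$ on $S^{n-1}$, and $W(y)-W(x)\leq 2|y-x|$. So $W$ is continuous on the compact connected set $\ga$, and $W(\ga)$ is a compact interval. By strict monotonicity, $\ga_x=\{x\}$ at the point where $W$ is smallest, and $\ga_x=\ga$ at the point where $W$ is largest. Thus the interval is $[0,w(\co(\ga))]$. By \eqref{key} the inverse of $W$ is $c_n$-Lipschitz, and \eqref{bounds} follows.
\end{proof}

\begin{rem}
Step a) uses only \eqref{sep}, so it applies to every bounded ordered set with that property. Adding the inequalities \eqref{key} along any finite chain $x_0\prec\dots\prec x_m$ gives $\sum_j|x_j-x_{j-1}|\leq c_n\,w(\co(\ga))$. With the order reversed, this is the length bound for possibly discontinuous self-contracted curves \cite[Theorem 3.3]{DDDL}.
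\end{rem}

\section{Appendix}

The theorem in \cite{LMV} leaves the constant unspecified. After its proof, the value $\pi$ for $n=2$ and the general bound $(n-1)n^{n/2}\om_n/\om_{n-1}$ are quoted from \cite{MP}, where rectifiability is assumed. By theorem \ref{main} they apply here in the same way.

For large $n$ a much smaller constant is obtained by integrating \eqref{gain} over all of $u+V^*$. The measure of $V^*$ is estimated below by the autocorrelation argument of Hall, Prymak and Sujsuntinukul \cite[\S 6]{HPS}, with $\e^{-|\theta|}$ in place of their Gaussian weight. They note that their estimate for self-dual cones had been announced by Nazarov. I also recall an informal announcement of exponential length bounds, from unpublished work of Angel, Bubeck, Merch\'an and Nazarov, for which I have no reference. No novelty is claimed for the exponential order.

\begin{proposition}
Theorem \ref{main} holds with $\e\,n\,8^{n/2}$ in place of $c_n$.
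\end{proposition}

\begin{proof}
With the notation of step a), let $m=\int_{V^*}\e^{-|\theta|}d\theta$. It is positive because $Q\subset V^*$. If $p=a-b$ as in lemma \ref{cube}(i), then $|a|+|b|\leq\sqrt2\,|p|$. For every $q\in V^*$, both $\theta=a+q$ and $\theta-p=b+q$ belong to $V^*$. Therefore
\begin{align*}
m^2&=\int_{\rn}\int_{V^*\cap(p+V^*)}\e^{-|\theta|-|\theta-p|}\,d\theta\,dp\\
&\geq\int_{\rn}\e^{-\sqrt2|p|}\,dp\int_{V^*}\e^{-2|q|}\,dq
=2^{-n/2}(n-1)!\,\om_n\cdot 2^{-n}m ,
\end{align*}
so $m\geq 8^{-n/2}(n-1)!\,\om_n$. By polar coordinates and \eqref{gain},
$$
\frac{n!\,\om_n}{2}\big(W(y)-W(x)\big)=\int_{\rn}(H_y-H_x)\,\e^{-|\theta|}d\theta
\geq\frac{|y-x|}{2}\int_{V^*}\e^{-|u+q|}dq\geq\frac{m}{2\e}\,|y-x| .
$$
These two bounds give \eqref{key} with the constant $\e\,n\,8^{n/2}$. Step b) is unchanged.
\end{proof}

The sharp planar constant of \cite{MP} is recovered by their differential argument, which is included for completeness.

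\begin{proposition}
If $n=2$, then \eqref{bounds} holds with $\pi$ in place of $c_2$.
\end{proposition}

\begin{proof}
Let $t$ be an interior value of the parameter at which $\dot x(t)$ exists and is not zero, and let $x=x(t)$. By \eqref{angle}, the unit vectors $(x-z)/|x-z|$, $z\prec x$, form mutual angles of at most $\pi/2$. So they lie in a closed quarter $D$ of the unit circle, and $D$ also contains their limit $\dot x(t)/|\dot x(t)|$. For $\theta\in D$ one has $H_x(\theta)=\langle\theta,x\rangle$. Hence, for $s>t$,
$$
\pi(s-t)=\int_{S^1}(H_{x(s)}-H_x)\,d\sigma\geq\int_D\langle\theta,x(s)-x\rangle\,d\sigma .
$$
Let $\alpha\in[0,\pi/2]$ be the angle between $\dot x(t)$ and an end point of $D$. Dividing by $s-t$ and letting $s\to t^+$ gives $\pi\geq(\cos\alpha+\sin\alpha)\,|\dot x(t)|\geq|\dot x(t)|$. Since $x(\cdot)$ is Lipschitz continuous, the length bound follows by integration.
\end{proof}

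\begin{thebibliography}{99}

\bibitem{DDDL} A. Daniilidis, G. David, E. Durand-Cartagena, A. Lemenant, \emph{Rectifiability of self-contracted curves in the Euclidean space and applications}, J. Geom. Anal. 25 (2015), 1211--1239; arXiv:1211.3227.

\bibitem{DDD} A. Daniilidis, R. Deville, E. Durand-Cartagena, \emph{Metric and geometric relaxations of self-contracted curves}, arXiv:1802.09637.

\bibitem{DLS} A. Daniilidis, O. Ley, S. Sabourau, \emph{Asymptotic behaviour of self-contracted planar curves and gradient orbits of convex functions}, J. Math. Pures Appl. 94 (2010), 183--199; arXiv:0809.0150.

\bibitem{HPS} A. Hall, A. Prymak, C. Sujsuntinukul, \emph{Exponential bounds for the spherical Blaschke--Lebesgue problem}, arXiv:2606.30960.

\bibitem{LMV} M. Longinetti, P. Manselli, A. Venturi, \emph{On steepest descent curves for quasi convex families in $\mathbb{R}^n$}, arXiv:1303.3721.

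\bibitem{MP} P. Manselli, C. Pucci, \emph{Maximum length of steepest descent curves for quasi-convex functions}, Geom. Dedicata 38 (1991), 211--227.

\bibitem{Mor} J.-J. Moreau, \emph{D\'ecomposition orthogonale d'un espace hilbertien selon deux c\^ones mutuellement polaires}, C. R. Acad. Sci. Paris 255 (1962), 238--240.

\bibitem{Ohta} S. Ohta, \emph{Self-contracted curves in CAT(0)-spaces and their rectifiability}, arXiv:1711.09284.

\bibitem{RL} P. Richt\'arik, H. Li, \emph{A sharper theory of ball-proximal optimization: convergence and radius selection}, arXiv:2609.35147.

\bibitem{ST} E. Stepanov, Y. Teplitskaya, \emph{Self-contracted curves have finite length}, J. London Math. Soc. (2) 96 (2017), 455--481; arXiv:1707.04922.

\end{thebibliography}

\end{document}
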